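# THE MAXIMAL GENUS OF CURVES WITH A LINEAR SERIES OF GIVEN DEGREE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $\delta$, we determine the maximal genus of a space curve of degree $d$ and gonality at most $\delta$ which lies on no surface of degree less than $s$, provided $d\ge Ms^4$ for an absolute constant $M$. This gives the optimal lower bound for the gonality in terms of $d$, $s$ and a lower bound for the genus. For primary series of any dimension on curves of large degree in $\mathbf P^r$, we find the optimal bound for all but $O(d)$ values of the genus, and describe it asymptotically in the remaining range.

## 0. Introduction.

Let $\Gamma\subset\mathbf P^r$ be an integral, non degenerate complex curve of degree $d$, lying on no surface of degree $<s$. Let $C$ be its normalization, of genus $g$. If $r=3$ and $d>s^2-s$, Halphen's bound (see [GP], [H]) reads

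$$g\le G(d,s):=1+\frac{d^2}{2s}+\frac{d(s-4)}2-\frac{(s-1)d_0(s-d_0)}{2s},$$

where $d_0$ is the remainder of $d$ modulo $s$.

Following Accola's work [A] on Castelnuovo's bound, Chiantini and Ciliberto [CC] asked what happens when $C$ carries a further linear series. Let $G_N(r;d,s,\delta)$ be the largest possible $g$ when $C$ has a *primary* series (one not containing the hyperplane series) of dimension $N$ and degree at most $\delta$. For $r=3$ and $d>s^2-s$, theorem 4.4 of [CC] bounds $g-\delta$ in terms of $d,s,N$. For pencils it says

$$\delta\ge (s-1)\lfloor d/s\rfloor-\big(G(d,s)-g\big).\tag{!}$$

This is attained by suitable curves of maximal genus. But $g$ ranges over an interval of length about $d^2/2s$, and (!) is empty as soon as $g\le G(d,s)-d$. The other sharp results known to us concern special classes of curves, such as complete intersections ([B], [HLU]), Halphen curves ([CC], [LM]) and general arithmetically Cohen–Macaulay curves ([HS]).

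Here we treat curves of every genus. Our main result, theorem 4.2, computes $G_1(3;d,s,\delta)$ exactly, for all $\delta$, when $d\ge Ms^4$. For $\delta\le d/s$ the answer is

$$\rho(\delta):=(\delta-1)(d-1)-s\binom\delta2 .$$

After that, the graph is a staircase. Its $k$-th step comes from surfaces of degree $s$ with a line of multiplicity $s-k$. It begins near $\delta=kd/s$ and has height

$$\frac{d^2}{2s}+\frac d{2s}(2\pi_k-2-s)+O_s(1),\qquad \pi_k=\binom{s-1}2-\binom{s-k}2 .$$

The last step, $k=s-1$, is Halphen's bound.

For arbitrary $N,r$ and large $d$, we prove that $G_N=\rho(\lfloor\delta/N\rfloor)$ from $\delta=N^2$ up to a bounded distance from $Nd/s$ (theorem 5.1). Beyond this point there is again a staircase, whose heights we express, up to a bounded error, by means of curves of degree $s$ in $\mathbf P^{r-1}$ (theorem 5.2).

These results need $d$ large with respect to $s$, as does the Halphen theory in $\mathbf P^r$ of [CCD], while [CC] only needs $d>s^2-s$. Remark 4.4 says what we can prove in that wider range.

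Notation is fixed in §1. In §2 we extend the series to a surface containing the curve and prove two descent lemmas. They concern the direct images on $\mathbf P^1$ of the ideal of the curve, which replace the twisted Hilbert function of [CC]. They start from inequalities between splitting types found in Larson and Vemulapalli [LV]. The resulting optimization problem is solved in §3. Space curves are treated in §4, and the general case in §5.

## 1. Notation.

Throughout, $\Gamma,C,d,g,s$ are as above, with $r\ge3$ and $s\ge r-1$, and $H$ is the pull-back of a hyperplane. We put $\binom x2=x(x-1)/2$ and $x_+=\max(x,0)$ for all integers $x$.

**Definition 1.1.** *A linear series on $C$ is* primary *if its divisors $D$ satisfy $h^0(D-H)=0$.*

**Remark 1.2.** A primary series stays primary when its base points are removed. Complete pencils are primary, so $G_1$ is the maximal genus for gonality $\le\delta$.

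If some hyperplane section lies in no divisor of a $g^N_\delta\subset|D|$, then $h^0(D)-h^0(D-H)\ge N+1$. Subtracting $h^0(D-H)$ general points from $D$, we get a primary series of dimension $N$ and degree $\le\delta$.

Let $X\subset\mathbf P^3\times\mathbf P^1$ be the blow-up of $\mathbf P^3$ along a line $L$. Let $f:X\to\mathbf P^1$ be the projection, $F$ its fibre, and $E\sim H-F$ the exceptional divisor. The curves $\sigma=\{p\}\times\mathbf P^1$ in $E=L\times\mathbf P^1$ are called *contracted*. They are the only integral curves with $H\cdot\sigma=0$. They have $F\cdot\sigma=1$ and normal bundle $\mathcal O\oplus\mathcal O(-1)$.

For $1\le k\le s-1$ we always put $a=s-k$. On a surface $S\in|kH+aF|$ we have
$$H^2=s,\quad H\cdot F=k,\quad F^2=0,\quad K_S=(k-3)H+(a-1)F.$$
The class $mH+bF$ on $S$ has arithmetic genus
$$p(m,b)=1+\tfrac12\big[(m+k-3)(sm+kb)+(a+b-1)km\big].$$
In particular $p(1,0)=ak-s+1+\binom k2=\pi_k$. We set
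$$\varphi_k(x)=(2x+k-3)d-sx^2+(a-1)kx .$$

**Definition 1.3.** *A* type *is a sequence of integers $\tau=(k,m,b,\epsilon,c,v)$ with*
$$1\le k<s,\quad 0\le\epsilon<k,\quad 0\le c\le a,\quad 0\le v\le k,\quad sm+kb=d+c+v,\quad m\ge \frac{2d}{3s}.$$
*Its degree is $\delta(\tau)=km-\epsilon$, and its genus $\gamma(\tau)$ is given by*
$$2\gamma(\tau)-2=\varphi_k(m)-(k-1)c-v(k-v)-2(a+b-c)\epsilon+2\min(\epsilon,v).\tag1$$
*The type is* admissible *if $b\ge-a$ and, in case $c=a$, also $b\ge a$ and $v\le\epsilon$.*

**Remark 1.4.** Since $2p(m,b)-2=\varphi_k(m)+(2m+k-3)(c+v)$, we can rewrite (1) as
$$\gamma(\tau)=p(m,b)-(m+k-2)(c+v)-b\epsilon+\Theta(c,v),\tag2$$
where $\Theta(c,v)=\binom v2-(a-c)\epsilon+\min(\epsilon,v)$. For $k=1$ we get $\gamma(\tau)=\rho(m)$, which increases with $m$ for $m\le d/s$.

Given $k$ and $m\ge 2d/3s$, let $\tau(k,m)$ be the unique type with $\epsilon=c=0$ and $v<k$. It is admissible if $m\le d/s$. Substitution in (1) shows that $\tau(s-1,\lfloor d/s\rfloor)$ has genus $G(d,s)$.

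## 2. Basic Results.

Pencils of low degree are handled by a variant of the speciality lemma of [CC].

**Proposition 2.1.** *Let $f:C\to\mathbf P^1$ have degree $\delta$. Assume that either the general fibre is collinear in $\mathbf P^r$, or $\delta\le d/s-5$. Then $g\le\rho(\delta)$.*

*If $d>s^2-s$ and $1\le\delta\le d/s$, there are curves with such a map and $g=\rho(\delta)$.*

*Proof.* For the bound we may assume $\delta\ge2$. If the fibres are collinear, the linear forms generate a subsheaf $W\subset f_*\mathcal O_C(H)$ of rank 2, and $C\to\mathbf P^r$ factors through $\mathbf P(W)$. Hence $\deg W\ge s$, and adjunction gives $g\le(\delta-1)(d-1)-\binom\delta2\deg W\le\rho(\delta)$.

Otherwise $\delta\ge3$. Let $e$ be the largest integer with $h^1(eH)>0$. If $e\ge1$, the general fibre has the Cayley–Bacharach property for $|K_C|$, hence for forms of degree $e$. A set of at most $2e+1$ points with this property is collinear ([BCD], lemma 2.4). So $\delta\ge2e+2$, which is also true if $e\le0$. By Riemann–Roch, $g\le(e+1)d\le\delta d/2$. The inequality $\delta d/2\le\rho(\delta)$ is equivalent to $(\delta-2)d\ge(\delta-1)(s\delta+2)$, and this follows from $d\ge s(\delta+5)$.

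For the examples, take a general curve in $|\delta H+(d-s\delta)F|$ on a smooth rational normal scroll of degree $s$ with ruling $F$, and project generically to $\mathbf P^r$. By Bézout's theorem the image lies on no surface of degree $<s$. ♦

Suppose now that $C$ has a base point free $g^N_\delta$, and let $Y$ be the image of $C$ in $\mathbf P^r\times\mathbf P^N$. Let $F$ be the hyperplane class of $\mathbf P^N$. Degrees in the product are taken with respect to $A=H+F$.

**Proposition 2.2.** *Let $\beta$ be a positive integer with $g\ge(d+\delta)^2/\beta$ and $d>\binom{r+N}N(24\beta)^{r+N-1}$. Then $Y$ lies on an integral surface $S$ of degree $<12\beta$.*

*Proof.* Put $n=d+\delta$, $l=24\beta$ and $w(j)=h^0(C,jA)-h^0(C,(j-1)A)$. The function $w$ is non decreasing. By the uniform position theorem ([ACGH], chapter III), $w(il)\ge\min\{n,\ i(w(l)-1)+1\}$. Thus
$$n^2/\beta\le g=\sum_{j\ge1}(n-w(j))\le ln\Big(\frac n{w(l)-1}+1\Big).$$
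Since $n\ge2\beta l$, we get $w(l)\le2\beta l+1$. Therefore
$$h^0(C,lA)\le(l+1)(2\beta l+1)<\tfrac12\tbinom{l+3}3 .$$

Consider the base locus of the divisors in $|lA|$ through $Y$, and let $S$ be a component of it containing $Y$. Its Hilbert function satisfies $h_S(l)<\frac12\binom{l+3}3$, so $\dim S\le2$. If $S=Y$, Bézout's theorem gives $n\le\binom{r+N}Nl^{r+N-1}$, which is false. So $S$ is a surface. If its degree were $\ge l/2$, a general projection to $\mathbf P^3$ would give $h_S(l)\ge\binom{l+3}3-\binom{l/2+3}3\ge\frac12\binom{l+3}3$. ♦

In this situation, let $\tilde S$ be the minimal resolution of the normalization of $S$, and $K$ its canonical class. Let $\Lambda\subset\tilde S$ be the pull-back of a general hyperplane of $\mathbf P^r$, and $\pi$ its genus. Put
$$s'=H^2,\quad k=H\cdot F,\quad x=\frac\delta k,\quad y=d-s'x,\quad K'=K+3A,\quad \kappa=\frac{K\cdot F+3F^2}k .$$

**Proposition 2.3.** *a) We have $s'\ge s$ and $k\ge1$. If $s'=s$, then $S$ maps birationally onto its image in $\mathbf P^r$. If the series is primary, the hyperplanes of $\mathbf P^N$ cut a $g^N_k$ on $\Lambda$.*

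*b) The class $K'$ is nef. Putting $y_0=\frac12(K'\cdot H-s'K'\cdot F/k)$, we have*
$$2g-2\le 2xd-s'x^2+(2\pi-2-s')x+\kappa y+\frac{(K'\cdot H)^2}{4s'}-\frac{F^2}{k^2}(y+y_0)^2.\tag3$$

*c) We have $2\pi-2\le(s'+k)^2$, $F^2\le k^2/s'$ and $-3k\le k\kappa\le(k+F^2)^2+2F^2$. If $s'=s>k$, then $\kappa\le k-1$.*

*Proof.* a) If the image of $S$ in $\mathbf P^r$ were $\Gamma$, we would have $d\le H\cdot A<12\beta$. So the image is a surface, of degree $\ge s$. This gives the claims on $s'$, shows that $\Lambda$ is smooth and irreducible, and gives $k\ge1$ by the index theorem. If a hyperplane of $\mathbf P^N$ contains the image of $\Lambda$, then a divisor of the series contains a hyperplane section of $C$.

b) By the cone theorem, the $K$-negative extremal rays are spanned by curves $R$ with $-3\le K\cdot R<0$. By minimality these curves have $A\cdot R\ge1$. So $K'$ is nef.

For a real class $B$ put $x_B=B\cdot F/k$ and $y_B=B\cdot H-s'x_B$. The class $B_0=B-x_BH$ is orthogonal to $F$, and we claim that $B_0^2\le-F^2y_B^2/k^2$. If $F^2=0$ this is the index theorem. If $F^2>0$, put $H_0=H-(k/F^2)F$. The Cauchy–Schwarz inequality in $F^\perp$ gives $y_B^2=(B_0\cdot H_0)^2\le B_0^2H_0^2\le-B_0^2k^2/F^2$. Hence in both cases
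$$B^2\le 2x_B(B\cdot H)-s'x_B^2-F^2y_B^2/k^2 .$$

The singular curve of $S$ has degree $<(12\beta)^2<d$, so $Y$ has a strict transform $\tilde Y$. Since $K'^2\ge0$,
$$2g-2\le\tilde Y^2+K\cdot\tilde Y\le(\tilde Y+K'/2)^2-3d-3\delta .$$
Now take $B=\tilde Y+K'/2$ and expand. The terms quadratic in $K'$ in $2x_B(B\cdot H)-s'x_B^2$ add up to at most $(K'\cdot H)^2/4s'$, and (3) follows.

c) The bound on $F^2$ is the index theorem, and $\kappa\ge-3$ says that $K'\cdot F\ge0$. A smooth curve, connected or not, which maps birationally onto a curve of degree $n$ has canonical degree $\le n(n-3)$. Apply this to $\Lambda$ and to a general $F$, whose degrees are $s'+k$ and $k+F^2$. If $s'=s$, apply it to the image of $F$ in $\mathbf P^r$, to get $K\cdot F+F^2\le k(k-3)$. ♦

The next bound is of the kind studied in [A]. We also need the case of equality.

**Proposition 2.4.** *In the situation of 2.3, assume $r=3$, $N=1$, $s'=s$ and $2\le k<s$. Then $\pi\le\pi_k$. If equality holds, then $S$ is a member of $|kH+aF|$ on the blow-up $X$ of some line, and its general plane section is smooth.*

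*Proof.* Let $t_0,t_1$ span the pencil. Since $k<s$, uniform position shows that the $s$ points of a general line section of $\Lambda$ lie in distinct fibres of the pencil. They therefore impose at least $\min(s,i+j+1)$ conditions on $|iH+jF|$, for $i,j\ge0$. For $j\in\{a-1,a\}$ and $n\gg0$ we get
$$ns+jk+1-\pi=h^0(\Lambda,nH+jF)\ge\sum_{i=0}^n\min(s,i+j+1)=(n+1)s-\binom{s-j}2 .$$
For both values of $j$ this says $\pi\le\pi_k$.

Assume equality. Then $h^0(\Lambda,jF)=j+1$ and $h^0(\Lambda,H+jF)=2j+3$ for $j=a-1,a$. In particular $h^0(\Lambda,F)=2$. Moreover, in the direct image of $\mathcal O_\Lambda(H)$ on $\mathbf P^1$, the summands of degree $\ge-a$ form a bundle $W$ of rank 2 and degree 1. The three linear forms on $\Lambda$ generate $W$ generically, since their net is not composed with the pencil. So $W=\mathcal O\oplus\mathcal O(1)$, and the linear forms are all its sections. This gives a non trivial relation $l_0t_0+l_1t_1=0$ on $\Lambda$, with $l_0,l_1$ linear.

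On $\tilde S$ the left side is the equation of $\Lambda$ times a section of $F$. Since $(F-H)\cdot H<0$, we have $h^0(\tilde S,F)\le h^0(\Lambda,F)=2$. So, after changing $l_0,l_1$, the relation holds on $S$. The forms $l_0,l_1$ are independent, because $t_0/t_1$ is not constant and $S$ is not in a plane. Thus the relation defines $X$, and the class of $S$ is read off from $H^2$ and $H\cdot F$. The plane section has arithmetic and geometric genus $\pi_k$, so it is smooth. ♦

**For the rest of this section and in §3**, let $2\le k<s$, and let $S\in|kH+aF|$ be an integral surface in $X$ whose general plane section $\Lambda$ is smooth. Let $Y\subset S$ be an integral curve with $H\cdot Y=d>0$ and $F\cdot Y=\delta>0$, and let $\mathcal I\subset\mathcal O_S$ be its ideal.

Consider the vector bundles $G_i=f_*\mathcal I(iH)$ and $\Phi_i=f_*(\mathcal I(iH)|_\Lambda)$ on $\mathbf P^1$. The equation of $\Lambda$ embeds $G_{i-1}$ in $G_i$, and the quotient $U_i$ is a subsheaf of $\Phi_i$. Let $u_i$ be its rank. The bundle $\Phi_i$ has rank $k$ and Euler characteristic $\chi_i:=is-d+1-\pi_k$. We have $G_i=0$ for $i<0$ and $U_i=\Phi_i$ for $i\gg0$. For $n\gg0$,
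$$\sum_{i\le n}u_i=nk+1-\binom{k-1}2-\delta,\qquad\sum_{i\le n}\chi(U_i)=\chi(\mathcal O_S(nH))-nd-1+p_a(Y).\tag4$$

For integers $i,u,T$ put
$$P(i,u,T)=\sum_{j=1}^u(i-j+2-T),\qquad z(i,u,T)=a(i+1-u)+kT-d .$$
Then $\chi_i=P(i,k,T)+z(i,k,T)$ for every $T$.

**Theorem 2.5 (First Descent Lemma).** *The sequence $u_i$ is non decreasing, and $u_{i+1}>u_i$ when $0<u_i<k$. For the indices with $0<u_i<k$, there is a non increasing sequence of integers $T_i$ such that*
$$\chi(U_i)\le P(i,u_i,T_i)+\min\{0,\ z(i,u_i,T_i)\}.$$

*Proof.* Let $e$ be the equation of $E$ and $\zeta$ a general linear form. They give injections $\Phi_i(1)\to\Phi_{i+1}$ and $\Phi_i\to\Phi_{i+1}$, which respect the subsheaves $U_i$. Their ratio generates the function field of $\Lambda$ over that of $\mathbf P^1$. So if $W\subset\Phi_i$ has rank $j$, with $0<j<k$, its two images span a sheaf of rank $>j$. This proves the first assertion.

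Write $\Phi_i=\bigoplus_j\mathcal O(q^i_j)$, with $q^i_1\ge\dots\ge q^i_k$, and put $w^i_j=q^i_j+j-i$. Taking for $W$ the sum of the first $j$ summands, and comparing degrees, we obtain the relations of [LV]:
$$w^{i-1}_j\le w^i_j,\qquad w^{i-1}_j\le w^i_{j+1},\qquad\sum_jw^{i-1}_j=\sum_jw^i_j-a .$$
Fix $j<j'$. Bound $w_l^{i-1}$ by the second inequality for $j\le l<j'$, and by the first one for the other $l$. Summing, we get
$$w^i_j-w^i_{j'}\le a,\quad\text{and equality implies } w^{i-1}_l=w^i_l\text{ for }l<j\text{ and for }l\ge j'.\tag5$$

Define $T_i=1-a-\min_{j>u_i}w^i_j$. This is non increasing, because $u_i$ and $w^i_j$ are non decreasing in $i$. We have $w^i_j\ge1-T_i-a$ for $j>u_i$, and by (5) $w^i_j\le1-T_i$ for $j\le u_i$. Now
$$\chi(U_i)\le\sum_{j\le u_i}(q^i_j+1)=\chi_i-\sum_{j>u_i}(q^i_j+1).$$
The middle term is at most $P(i,u_i,T_i)$, and the last one is at most $P(i,u_i,T_i)+z(i,u_i,T_i)$. ♦

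We still have to use the fact that $Y$ has no contracted components. Let $\Sigma$ be the union of the finitely many contracted curves in $S$. Since $\Lambda$ is smooth, $S$ has finitely many singular points off $\Sigma$. We need a form of Weil's equivalence criterion.

**Lemma 2.6.** *Let $S^\circ$ be a smooth open set obtained from $S\setminus\Sigma$ by removing finitely many points. A line bundle on $S^\circ$ which is trivial on the general $\Lambda$ is trivial.*

*Proof.* Let $S_0\subset\mathbf P^3$ be the image of $S$. It has degree $s\ge3$ and contains $L$. If $S_0$ is a cone, its vertex lies on $L$, and $S\setminus\Sigma$ is the total space of a line bundle over $\Lambda$. Then $\operatorname{Pic}S^\circ=\operatorname{Pic}\Lambda$, and we are done.

Assume that $S_0$ is not a cone. Then it is not ruled by lines. Indeed, if the general ruling missed $L$, it would lie in the smooth locus, where a line has self-intersection $2-s<0$ and cannot move. If it met $L$, the general fibre of $f|_S$ would consist of $k\ge2$ coplanar lines. By generic smoothness these would meet at singular points of $S$, hence on $\Sigma$, and $S_0$ would be a cone.

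By the Kronecker–Castelnuovo theorem (see [MP]), an integral surface in $\mathbf P^3$ with a two-dimensional family of reducible plane sections is ruled by lines or is a projection of the Veronese surface. The latter is excluded because $\pi_k>0$. The planes which contain $L$, or are tangent along a curve, also form a family of dimension $\le1$. So all the members of a general pencil of planes cut integral curves on $S^\circ$.

Blow up the base points of this pencil. Our bundle is trivial on the general fibre, which is complete, and all the fibres are integral. So the bundle is a multiple of the fibre class. The multiple is zero, since the bundle has degree 0 on the exceptional curves. ♦

**Theorem 2.7 (Second Descent Lemma).** *Let $\mu$ be the first index with $u_\mu>0$, and let $T_i$ be as in the proof of 2.5. If $0<u_i<k$, $i+1-u_i<\mu$ and $T_i<a+\mu$, then*
$$\chi(U_i)\le P(i,u_i,T_i)-1 .$$

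*Proof.* Write $u=u_i$, $T=T_i$, $m=i+1-u$, $b=T-m$, and suppose $\chi(U_i)=P(i,u,T)$. Then $w^i_j=1-T$ for all $j\le u$. By the definition of $T$, we have $w^i_{j'}=1-T-a$ for some $j'>u$. Applying the equality case of (5) $u-1$ times, we find $w^m_1=1-T$, that is $q^m_1=-b$. So $\mathcal I(mH+bF)|_\Lambda$ has a section $\psi\ne0$.

The products of $\psi$ with the monomials of degree $u-1$ in $e,\zeta$ span a subsheaf $\bigoplus_{j\le u}\mathcal O(u-j-b)=\bigoplus_{j\le u}\mathcal O(q_j^i)$ of $\Phi_i$. By (5) we have $w^i_{u+1}\le1-T$, so $q^i_{u+1}<q^i_u$. Hence $\Phi_i$ has only one subsheaf of this rank and degree, and it must be $U_i$.

Let $\mathcal J\subset\mathcal I$ be such that $\mathcal J(iH)$ is the image of $f^*G_i$. This sheaf does not depend on $\Lambda$, and it is invertible on an open set $S^\circ$ as in 2.6. The integers used above are the same for all general $\Lambda$. Since $e,\zeta$ have no common zero on $\Lambda$, the section $\psi$ generates $\mathcal J(mH+bF)|_\Lambda$. By 2.6, $\mathcal J(mH+bF)$ is trivial on $S^\circ$. Multiplying a generator by $e^{\mu-1-m}$, we get a non zero section over $S^\circ$ of
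$$\mathcal I((\mu-1)H+b'F),\qquad b'=T-\mu+1\le a .$$

We claim that it extends to a section of $\mathcal O_S((\mu-1)H+b'F)$. It extends across finitely many points, because $S$ is Cohen–Macaulay. By the sequence defining $S$ in $X$, the obstruction to extending it across a contracted curve $\sigma$ lies in a subspace of
$$H^2_\sigma\big(X,\mathcal O_X((\mu-1-k)H+(b'-a)F)\big).$$
This is the space of sections of the corresponding sheaf $\mathcal H^2_\sigma$. That sheaf has an exhaustive filtration with quotients $\det\mathcal N\otimes\operatorname{Sym}^l\mathcal N\otimes\mathcal O(b'-a)$, $l\ge0$, where $\mathcal N=\mathcal O\oplus\mathcal O(-1)$. Since $b'\le a$, the quotients have no sections. This proves the claim.

The extended section vanishes on a dense subset of $Y$, hence on $Y$. So $G_{\mu-1}\neq0$, contrary to the definition of $\mu$. ♦

## 3. Numerical results.

In this section we assume $d\ge3s$.

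**Definition 3.1.** *A* configuration *consists of two sequences of integers*
$$0=u_{i_-}<u_{i_-+1}<\dots<u_{i_+}=k,\qquad T_{i_-}\ge\dots\ge T_{i_+},$$
*such that the first equality of (4) holds, with $u_i=0$ for $i<i_-$ and $u_i=k$ for $i>i_+$. Put $m_i=i+1-u_i$ and $z_i=am_i+kT_i-d$. Put $\eta_i=1$ if $m_i<m_{i_-}$ and $T_i<a+m_{i_-}$, and $\eta_i=0$ otherwise. The* value *of the configuration is*
$$\sum_{i=i_-}^{i_+}\big[P(i,u_i,T_i)+\min(-\eta_i,z_i)\big]+\sum_{i_+<i\le n}\chi_i .$$

Only finitely many sequences $(u_i)$ occur, and we fix $n$ large for all of them. The sequences $m_i$ and $z_i$ are non increasing on $[i_-,i_+]$. Each term is bounded above as a function of $T_i$, so there is a maximal value.

The term of index $i_-$ is at most $0$, with equality for $T_{i_-}\gg0$. The term of index $i_+$ is at most $\chi_{i_+}$, with equality for $T_{i_+}\ll0$. For the ranks coming from $Y$ we have $m_{i_-}=\mu$. So the two descent lemmas show that $\sum_{i\le n}\chi(U_i)$ is at most the maximal value.

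**Proposition 3.2.** *Some configuration of maximal value has the following properties.*

*a) $z_{i_-}\ge0\ge z_{i_+}$.*

*b) Either $T_i$ is constant, or it drops exactly once, by 1, from an index $j$ to $j+1$. In the latter case $z_j<k$ and $z_{j+1}\ge-k$.*

*c) $m_{i_-}-m_{i_+}\le1$.*

*Proof.* Among the configurations of maximal value, minimize first $\sum_{i\le n}iu_i$ and then $T_{i_-}-T_{i_+}$.

a) Otherwise we could increase the value by raising $T_{i_-}$ or lowering $T_{i_+}$.

b) Suppose $T_{i_-}>T_{i_+}$. Let $j$ be the last index with $T_j=T_{i_-}$, and $j'$ the first with $T_{j'}=T_{i_+}$. If $z_j\ge k$, lower $T_i$ by 1 for all $i\le j$. Each term involved gains $u_i$, and it loses 1 only if $\eta_i$ becomes 1, which requires $u_i>0$. If $z_{j'}<-k$, raise $T_i$ by 1 for all $i\ge j'$. Each term involved gains $k-u_i$. Both moves contradict our choice. So $k(T_j-T_{j'})\le z_j-z_{j'}<2k$, and b) follows.

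c) Let $i$ be the last index with $m_i=m_{i_-}$, and $i'$ the first with $m_{i'}=m_{i_+}$. Suppose $m_i\ge m_{i'}+2$. Raise $u_i$ by 1 and lower $u_{i'}$ by 1. If $i=i_-$, add a new first index with $u=0$ and $T\gg0$. If $i'=i_+$, add a new last index with $u=k$ and $T\ll0$. This gives a configuration with smaller $\sum iu_i$, and we show that the value does not decrease.

Among the old indices, only $i$ can have its $\eta$ increased. The sum of the terms $P$ changes by
$$m_i-m_{i'}-1-(T_i-T_{i'})\ge0 .$$
The minimum of index $i$ drops by at most $a$, and by at most 1 if $z_i\ge a$. The minimum of index $i'$ does not drop, and it rises by $a$ if $z_{i'}<-a$. So we are done if $z_{i'}<-a$.

Assume $z_{i'}\ge-a$. Then $z_i\ge z_{i'}+2a\ge a$. Also $T_i=T_{i'}$, since otherwise the index $j$ of b) would precede $i'$, and we would have $z_{i'}\le z_j-a-k<-a$. So the terms $P$ gain at least 1, and we are done again. ♦

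**Proposition 3.3.** *Let $\tau$ be any type with $b<-a$ (here $k=1$ is allowed). Then there is an admissible type $\tau'$ with $\delta(\tau')\le\delta(\tau)$ and $\gamma(\tau')\ge\gamma(\tau)$.*

*Proof.* The right side of (1) increases with $\epsilon$. Since $\varphi_k(m)-\varphi_k(m-1)=2(kb-c-v)+a(k+1)$, its value at $\epsilon=k$ is
$$\varphi_k(m-1)-(a-c)(k-1)-v(k-v).$$
As $m>d/s$, the type $\tau(k,m-1)$ exists. Its last entry is congruent to $v-(a-c)$ modulo $k$. The function $v(k-v)$ on residues modulo $k$ changes by at most $k-1$ at each step. So $\tau(k,m-1)$ has genus $\ge\gamma(\tau)$, and it has smaller degree. If it is not admissible, we repeat. The process stops at the latest when $m\le d/s$. ♦

**Theorem 3.4.** *Let $Y\subset S$ be as in §2, with $\delta/k\ge2d/3s$. Then $p_a(Y)\le\gamma(\tau)$ for some admissible type $\tau$ with $\delta(\tau)\le\delta$.*

*Proof.* Take a configuration as in 3.2. Put $m=m_{i_-}$, $b=T_{i_-}-m$ and $z=z_{i_-}=sm+kb-d\ge0$. Consider the $k$ indices $i=m-1+\nu$, with $0\le\nu<k$. Suppose that the last $\epsilon$ of them have $m_i=m-1$, that is $u_i=\nu+1$, and that the last $v$ of them have $T_i=T_{i_-}-1$. Then $0\le\epsilon,v<k$, and the first equality of (4) gives $\delta=km-\epsilon$. The terms with $i\ge m+k-1$ are at most $\chi_i$.

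We compare with the class $mH+bF$. Since $f_*\mathcal O_X(H)=\mathcal O^2\oplus\mathcal O(1)$,
$$\chi(\mathcal O_S((k-2)H-bF))=\chi(\mathcal O_X((k-2)H-bF))=\sum_{\nu=0}^{k-1}P(m-1+\nu,\nu,m+b).$$
Restricting successively to $\Lambda$, we get
$$\chi(\mathcal O_S((n-m)H-bF))=\sum_{\nu=0}^{k-1}P(m-1+\nu,\nu,m+b)+\sum_{i=m+k-1}^n(\chi_i-z).$$
The left side equals $\chi(\mathcal O_S(nH))-n(d+z)-1+p(m,b)$. In $P(m-1+\nu,u,T)$, passing from $u=\nu$ to $\nu+1$ at $T=m+b$ adds $-b$, and lowering $T$ by 1 adds $u$. So (4) gives
$$p_a(Y)\le p(m,b)-(m+k-2)z-b\epsilon+\Theta,$$
$$\Theta:=\min(\epsilon,v)+\sum_{\nu=k-v}^{k-1}\nu+\sum_{i=m-1}^{m+k-2}\min(-\eta_i,z_i).$$
By (2) and 3.3, it suffices to find a type $(k,m,b,\epsilon,c,v')$ with $\Theta\le\Theta(c,v')$, such that $b\ge a$ and $v'\le\epsilon$ in case $c=a$.

Put $\eta=1$ if $b<a$, and $\eta=0$ otherwise. Bounding the last $v$ minima by $z_i$ and the others by $-\eta_i$, we have
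$$\Theta\le(1-a)\min(\epsilon,v)+vz-\binom{v+1}2-\eta(\epsilon-v)_+ .\tag6$$
We shall use the identity $vz-\binom{v+1}2=\binom z2-\binom{v-z+1}2$, and the inequality $\binom{j+1}2\ge\max(0,j,2j-1)$, valid for all integers $j$.

If $T_i$ is constant, then $v=0$, and $z\le a$ by 3.2 a). If it is not, 3.2 b) gives $z<k$ when $v\ge\epsilon$, and $a\le z<a+k$ when $v<\epsilon$. So one of the following cases occurs.

(i) Case $v=0$, $z<a$. Here $\Theta\le\epsilon(z-a)=\Theta(z,0)$.

(ii) Case $v\ge\epsilon$, $z<k$. By (6), $\Theta\le\binom z2-a\epsilon+\epsilon-(\epsilon-z)_+=\Theta(0,z)$.

(iii) Case $v\le\epsilon$, $a\le z<a+k$. Put $z'=z-a$ and $j=v-z'$. By (6),
$$\Theta\le\binom{z'}2+v-\binom{j+1}2-\eta(\epsilon-v)\le\binom{z'}2+z'.$$
If $b\ge a$ and $z'\le\epsilon$, the last number is $\Theta(a,z')$. Otherwise we use
$$\Theta(a-1,z'+1)=\binom{z'}2+z'-(\epsilon-z'-1)_+ .$$
This is clearly $\ge\Theta$ if $\epsilon\le z'+1$. In the remaining case $\eta=1$, and $\binom{j+1}2\ge2j-1$ gives $\Theta\le\binom{z'}2+2z'+1-\epsilon=\Theta(a-1,z'+1)$. ♦

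## 4. Applications to pencils on space curves.

In this section $r=3$ and $d\ge Ms^4$. The constants implied by $O(\ )$ are absolute, and $M$ is an absolute constant, large with respect to them.

**Proposition 4.1.** *For every admissible type $\tau$ there is a curve of degree $d$ and geometric genus $\gamma(\tau)$, lying on no surface of degree $<s$, on which the planes through a line cut a pencil of degree $\delta(\tau)$.*

*Proof.* We first construct a surface. Fix a fibre $F_0$ and let $\lambda$ be the line $E\cap F_0$. On $E$ choose general curves
$$R'\in|\epsilon H+cF|,\qquad R''\in|(k-\epsilon)H+(a-c)F| .$$
Together they meet $\lambda$ in $k$ distinct points. Select $v$ of these points, with exactly $\min(\epsilon,v)$ on $R'$. In $F_0$ choose a general curve $V$ of degree $v$ through them, and a general curve $V'$ of degree $k-v$ through the others.

Since $E+F_0\sim H$ and $H^1(\mathcal O_X((k-1)H+aF))=0$, there are surfaces in $|kH+aF|$ cutting $R'+R''$ on $E$ and $V+V'$ on $F_0$. We may add to their equations the equation of $E+F_0$ times any member of the base point free system $|(k-1)H+aF|$. So a general such surface $S$ is smooth off $E\cup F_0$, by Bertini's theorem. It is smooth at the nodes of $R'+R''$ and of $V+V'$, because these are smooth points of $E+F_0$. It is smooth at the other points of these two curves, because the curves are. Being ample, $S$ is connected.

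Put $B=mH+bF-R'-V$ on $S$. Then $B\cdot H=d$ and $B\cdot F=\delta(\tau)$. For $R=R'+V$ we have $\chi(\mathcal O_R)=\epsilon+c-\epsilon c+\frac12v(3-v)-\min(\epsilon,v)$. Hence, by (2),
$$p_a(B)=p(m,b)-\chi(\mathcal O_R)-R\cdot(K_S+mH+bF)=\gamma(\tau).$$

We show that $|B|$ has no base points. The contracted curves $\sigma\subset S$ are the components of $R'$ if $c=0$, and those of $R''$ if $c=a$; there are none otherwise. They are disjoint, with $K_S\cdot\sigma=a-1$ and $\sigma^2=-a-1$. In the first case $B\cdot\sigma\ge b+a$. In the second, $V$ misses them, as $v\le\epsilon$, so $B\cdot\sigma=b-a$. Thus admissibility gives $B\cdot\sigma\ge0$.

Let $\Sigma$ be the sum of these curves. We claim that
$$B-\Sigma-K_S-3H=(m-k)H+(b-a+1)F-R-\Sigma$$
is nef. It is positive on each $\sigma$. Any other integral curve $Z\subset S$ has $H\cdot Z\ge1$. If $Z\not\subset E\cup F_0$, then $F\cdot Z\le H\cdot Z$ and $(R+\Sigma)\cdot Z\le2H\cdot Z$. If $Z\subset E\cup F_0$, then $F\cdot Z\le s$, $Z^2\le s$, and $Z$ meets the other components of $S\cap(E\cup F_0)$ transversally in $O(s^2)$ points. Since $b-a+1\ge-2s$ and $m\ge\frac23Ms^3$, the claim follows.

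By Kawamata–Viehweg vanishing, $B-\Sigma-iH$ has no higher cohomology for $i\le2$. Neither has $B-iH$, because $B\cdot\sigma\ge0$. So $H^0(B)$ surjects onto $H^0(B|_\Sigma)$. By the Koszul complex, it also surjects onto the sections of $B$ over any finite intersection of two plane sections. Every point of $S\setminus\Sigma$ lies in such an intersection. Hence $|B|$ is base point free.

The same argument applies to $B-H$, so $B$ is big. A general member of $|B|$ is therefore smooth and irreducible, and it maps birationally to its image in $\mathbf P^3$. The image lies on an integral surface of degree $s$, hence on no surface of smaller degree. ♦

**Theorem 4.2.** *There is an absolute constant $M$ such that, for all $s\ge2$, $d\ge Ms^4$ and $\delta\ge1$,*
$$G_1(3;d,s,\delta)=\begin{cases}(\delta-1)(d-1)-s\binom\delta2&\text{if }\delta\le d/s,\\[4pt] \max\{\gamma(\tau):\ \tau\text{ admissible},\ \delta(\tau)\le\delta\}&\text{if }\delta\ge d/s.\end{cases}$$

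*Proof.* Call $G^*$ the right side. It is attained, by 2.1 and 4.1. For $\delta\le d/s-5$ the upper bound is 2.1. For $d/s-5<\delta\le d/s$ the two expressions agree, since all the types involved have $k=1$. For $\delta\ge(s-1)\lfloor d/s\rfloor$ we have $G^*\ge G(d,s)$ by 1.4, and Halphen's bound applies.

So let $d/s-5<\delta<(s-1)d/s$. Suppose that $g>G^*$ and that $C$ has a base point free pencil of degree $\delta'\le\delta$. The types $\tau(1,m)$ show that $2g\ge d^2/s-O(d)$. Hence 2.2 applies to the pencil, with $\beta=16s$.

We use the notation of 2.3, with $x=\delta'/k$. We have $s\le s'=O(s)$, $k=O(s)$, $\pi=O(s^2)$, $\kappa=O(s)$ and $(K'\cdot H)^2/s'=O(s^3)$. Since $2xd-s'x^2=(d^2-y^2)/s'$, inequality (3) gives
$$\frac{d^2}s-O(d)\le2g\le\frac{d^2}{s'}-\frac{y^2}{2s'}+O(sd).$$
Therefore $s'=s$, $y=O(s\sqrt d)$ and $x=d/s+O(\sqrt d)$. In particular $\lfloor x\rfloor\ge2d/3s$. Since $kx<(s-1)d/s$, we also get $k<s$. By 2.4 there are three cases.

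(i) Case $k=1$. The fibres of the pencil are collinear. By 2.1 and 3.3, $g\le\gamma(\tau(1,\delta'))\le G^*$.

(ii) Case $k\ge2$, $\pi<\pi_k$. Since $\varphi_k(x)=2xd-sx^2+(2\pi_k-2-s)x+(k-3)y$, inequality (3) gives
$$2g-2\le\varphi_k(x)-2x+(\kappa-k+3)y+O(s^3),\qquad -k\le\kappa-k+3\le2 .$$
Put $m=\lfloor\min(x,d/s)\rfloor$. If $y\ge0$, then $\varphi_k(x)-\varphi_k(m)=O(y+s^2)$. If $y<0$, then $\varphi_k(x)=\varphi_k(m)-y^2/s+O(s|y|+s^2)$, and $-y^2/s+O(s|y|)\le O(s^3)$. In both cases
$$2g-2\le\varphi_k(m)-2d/s+O(s\sqrt d+s^3)<\varphi_k(m)-k^2 .$$
So $g$ is smaller than the genus of the admissible type $\tau(k,m)$, whose degree is $km\le\delta'$.

(iii) Case $k\ge2$, $\pi=\pi_k$. By 2.4, theorem 3.4 applies, and $g\le p_a(Y)\le G^*$.

Each case contradicts $g>G^*$. ♦

**Example 4.3.** Let $s=3$ and $\lceil d/3\rceil\le\delta\le2\lfloor d/3\rfloor$. The theorem gives
$$G_1(3;d,3,\delta)=\max\Big\{\rho(\lceil d/3\rceil),\ \Big\lfloor1+\frac{(\delta-1)d}2-\frac{3\delta^2}8\Big\rfloor\Big\}.$$
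So a curve of genus $\rho(\lceil d/3\rceil)+1$ has gonality at least $2d/3-O(\sqrt d)$, whereas (!) gives $d/3+O(1)$.

**Remark 4.4.** Assume only $d>s^2-s$. Then $G_1=\rho(\delta)$ for $\delta\le d/s-5$, in any $\mathbf P^r$, by 2.1. Also $G_1(3;d,s,\delta)=G(d,s)$ for $\delta\ge(s-1)\lfloor d/s\rfloor$, by [CC], 4.6 and 4.7. We do not know whether theorem 4.2 holds for the intermediate values of $\delta$ when $s^2-s<d<Ms^4$.

## 5. Results in $\mathbf P^r$.

Now fix $r\ge3$, $s\ge r-1$ and $N\ge1$. All constants may depend on these three numbers.

**Theorem 5.1.** *There is a constant $M'$ such that, for $d\ge M'$ and $N^2\le\delta\le Nd/s-M'$,*
$$G_N(r;d,s,\delta)=\rho(\lfloor\delta/N\rfloor).$$

*Proof.* Put $m=\lfloor\delta/N\rfloor$, so that $N\le m\le d/s-5$. Take the curve of genus $\rho(m)$ constructed in 2.1. Its general hyperplane section meets $d>N$ distinct rulings. So remark 1.2, applied to the $N$-th multiple of its pencil, shows that $G_N\ge\rho(m)$.

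Conversely, suppose that $g>\rho(m)$ and that $C$ has a primary base point free $g^N_{\delta'}$ with $\delta'\le\delta$. This series maps $C$ with some degree $n$ onto a curve $B\subset\mathbf P^N$. If $\deg B=N$, then $B$ is rational and $n\le m$, contrary to 2.1. So $\deg B>N$, and
$$m-n\ge\frac{m-N+1}{N+1}\ge\frac m{N(N+1)} .$$
A general ratio of linear forms generates the function field of $C$ over that of $B$. The Castelnuovo–Severi inequality then gives
$$g\le n\,g(B)+(n-1)(d-1)\le\delta^2+(n-1)(d-1).$$
Hence $(m-n)(d-1)<\delta^2+sm^2$. This forces $m\ge\theta d$ for a constant $\theta>0$.

Thus $g>\rho(m)$ is at least a fixed multiple of $d^2$, and 2.2 applies with bounded $\beta$. The numbers $s',k,\pi,\kappa,y_0$ of 2.3 are then bounded, and $k\ge N$. Put $\xi=\delta/N$, so that $x=\delta'/k\le\xi\le d/s$. By (3),
$$2g\le2xd-s'x^2+O(d)\le 2\xi d-s\xi^2-s(\xi-x)^2-(s'-s)x^2+O(d).$$
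On the other hand $2\rho(m)=2\xi d-s\xi^2+O(d)$. Since $\xi\ge\theta d$ and $d$ is large, we must have $k=N$ and $s'=s$.

So $\Lambda$ carries a $g^N_N$. Hence $\pi=0$, and $\Lambda$ maps onto a rational normal curve in $\mathbf P^N$. If $F^2=0$, this curve is the whole image of $S$, so it is $B$, which we excluded. Therefore $F^2\ge1$, and (3) gives
$$2g-2\le\varphi_1(x)+O(1+y)-(y+y_0)^2/N^2 .$$
Now $\varphi_1(x)\le\varphi_1(\lfloor x\rfloor)+O(1+y)\le2\rho(m)-2+O(1+y)$, and $y\ge sM'/N$. For $M'$ large we get $g\le\rho(m)$, a contradiction. ♦

In other words, every primary $g^N_\delta$ satisfies the sharp bound
$$\delta\ge N\cdot\min\{m\ge1:\rho(m)\ge g\},$$
provided $g$ lies outside two intervals of length $O(d)$ at the ends of its range.

To describe the upper interval, let $\pi(N,k)$, for $k\ge N$, be the maximal geometric genus of an integral non degenerate curve of degree $s$ in $\mathbf P^{r-1}$ whose normalization has a $g^N_k$. This number is non decreasing in $k$. Let $k_1$ be the first $k$ for which it reaches Castelnuovo's bound.

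**Theorem 5.2.** *There is a constant $M'$ with the following property. Let $d\ge M'$, $N\le k\le k_1$ and $\delta\ge kd/s$. If $k<k_1$, assume also $\delta\le(k+1)d/s-M'\sqrt d$. Then*
$$G_N(r;d,s,\delta)=\frac{d^2}{2s}+\frac d{2s}\big(2\pi(N,k)-2-s\big)+O(1).$$

*Proof.* Let $\Lambda$ be the normalization of a curve realizing $\pi=\pi(N,k)$. The ruled surface $\mathbf P(\mathcal O_\Lambda\oplus\mathcal O_\Lambda(H))$ maps birationally onto a cone of degree $s$ in $\mathbf P^r$. Choose $m$ with $2\pi<d-sm\le2\pi+s$. Let $C$ be a general member of the base point free system given by $mH$ plus $d-sm$ rulings. It is smooth and irreducible of degree $d$, and its image lies on no surface of degree $<s$. By adjunction,
$$2g-2=2md-sm^2-2d+(2\pi-2+s)m=\frac{d^2}s+\frac ds(2\pi-2-s)+O(1).$$
The $g^N_k$ pulls back to a series of degree $km\le\delta$ on $C$. A general hyperplane section of $C$ maps to $d>k$ distinct points of $\Lambda$, so remark 1.2 applies. This proves the lower bound.

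For the upper bound, take a curve of genus $g=G_N$. If $k<k_1$, apply 2.2 and 2.3 to the moving part of its primary series. If $k=k_1$, apply them to a general pencil of hyperplanes. In both cases $\beta$ is bounded. Since $2g\ge d^2/s-O(d)$, inequality (3) forces $s'=s$ and $y=O(\sqrt d)$, and then it gives
$$2g-2\le\frac{d^2}s+\frac ds(2\pi-2-s)+O(1).$$
Here $\pi$ is the genus of the new $\Lambda$, which is birational to a non degenerate curve of degree $s$ in $\mathbf P^{r-1}$. This settles the case $k=k_1$. If $k<k_1$, then $(H\cdot F)(d-y)/s\le\delta$ implies $H\cdot F\le k$ for $M'$ large. So $\pi\le\pi(N,k)$, by 2.3 a). ♦

**Example 5.3.** Let $r=3$. For $N=1$ and $k<s$, the proof of 2.4 gives $\pi(1,k)\le\pi_k$, and plane curves with one ordinary point of multiplicity $s-k$ give equality. This is the staircase described in the introduction.

For $N\ge\binom{s-1}2$, every $g^N_k$ on the normalization of a plane curve of degree $s$ is non special. Nodal curves realize all genera up to $\binom{s-1}2$, so
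$$\pi(N,k)=\min\Big\{k-N,\binom{s-1}2\Big\}.$$

We have not computed $\pi(N,k)$ in general, nor the bounded term of theorem 5.2 when $(r,N)\ne(3,1)$.
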